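# Confidence bands for multivariate inverse regression models: an elementary proof of the Gumbel limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Proksch, Bissantz and Dette on the maximal deviation of a deconvolution estimator with a multivariate predictor. The proof uses neither a Gaussian coupling nor the extreme value theory of Gaussian fields. A high peak of the error field is shown to be close to a paraboloid of known curvature, so the volume of an excursion set determines the height of the peak. The mean volume depends only on one-dimensional marginal distributions, and the law of the maximum follows by inverting a fractional integral. The only limit theorem quoted is the Berry–Esseen inequality for real random variables. The argument also covers a wider range of bandwidths.

*Keywords:* confidence bands; deconvolution; excursion sets; Gumbel distribution; inverse problems; multivariate regression

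## 1. Introduction

### 1.1. Inverse regression models

An optical instrument records a blurred and noisy copy of the object at which it is pointed. A standard description of such data is the model
$$Y=(f*\psi)(x)+\varepsilon ,$$
in which $\psi$ is a known point spread function and $f$ is to be recovered. For images the predictor $x$ has dimension $d\ge2$. To decide which features of a reconstruction are real, one needs error bounds that hold at all points simultaneously.

Proksch, Bissantz and Dette [17] obtained such bounds for a Fourier estimator of $f$. Their main result, Theorem 1 in [17], says that the standardized maximal deviation of the estimator from its mean has a Gumbel limit. The purpose of this note is to prove that theorem by elementary means.

### 1.2. Confidence bands

Limit theorems of this type are usually derived in two stages, following Bickel and Rosenblatt [4]. The estimator is coupled with a Gaussian process, and an extreme value theorem is then applied to that process. Birke *et al.* [6] treated inverse regression with $d=1$. For general $d$, the first stage in [17] uses summation by parts on each orthant, the strong approximation of Rio [19], and the modulus of continuity and the law of the iterated logarithm for the Brownian sheet. The second stage uses a limit theorem of Piterbarg [16] and the asymptotic independence of maximum and minimum from Bickel and Rosenblatt [5].

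The first stage can be shortened by the coupling of suprema due to Chernozhukov *et al.* [8], which Proksch *et al.* [18] applied to multiscale statistics in inverse regression. That route still requires a high-dimensional coupling theorem and a Gaussian extreme value theorem. There are also direct methods for fields that are only approximately Gaussian. Chan and Lai [7] combine moderate deviations with the conditional law of the field near a high point, and Nardi *et al.* [13] combine a likelihood ratio identity with approximations of local fields. Liu and Wu [12] use $m$-dependent approximations for univariate kernel estimators.

The proof below needs no coupling and no conditional law. Let $X$ be the standardized error field, $u$ the critical level, and $u+H/u$ the maximum of $|X|$ over a block. A single Chernoff bound shows that, outside a negligible event, the block contains at most one high peak and that
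$$\operatorname{vol}\{|X|>u+y/u\}\approx \mathrm{const}\cdot u^{-d}\,(H-y)_+^{d/2}.$$
By Fubini's theorem, the mean of the left-hand side is an integral of one-point tail probabilities. We therefore know $\mathbb E(H-y)_+^{d/2}$ asymptotically for every $y$, and this determines the tail of $H$. Separated blocks are independent after a truncation, which gives the Gumbel law.

Several of these ideas are classical. The link between excursion volumes and maxima underlies the clumping heuristic of Aldous [1] and the sojourn method of Berman [3]. The paraboloid shape of high Gaussian peaks goes back to Nosko [14]. Azaïs and Wschebor [2] and Davenport [9] enclose Gaussian excursion sets between two ellipsoids, as we do, but rely on Rice formulas. Closest to our inversion step is the preprint of Ostrovsky [15], which relates the maximum of a fixed smooth field to one-point expectations through Laplace's method and a Tauberian theorem. The exponential tilting is Cramér's (Feller [10], Section XVI.7), and the blocking is standard (Leadbetter *et al.* [11]). What we add is the derivation of the peak shape from one maximal inequality, and the use of all levels $y$ at once, which makes it unnecessary to compute a mean clump size.

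Section 2 contains the assumptions and Section 3 the result. In Section 4 the theorem is deduced from four lemmas, which are proved in Section 5.

## 2. Notation and assumptions

### 2.1. Model and notations

The observations are
$$Y_{\mathbf k}=(f*\psi)(x_{\mathbf k})+\varepsilon_{\mathbf k},\qquad x_{\mathbf k}=\frac{\mathbf k}{na_n},\qquad \mathbf k\in G_n=\{-n,\dots,n\}^d .$$
Here $f\in L^2(\mathbb R^d)$ and $\psi\in L^1(\mathbb R^d)\cap L^2(\mathbb R^d)$ are real, $a_n\to0$ and $na_n\to\infty$. The errors are i.i.d. and centered, with variance $\sigma^2>0$.

We write $\mathcal Fg(\xi)=(2\pi)^{-d/2}\int g(x)e^{-i\xi^Tx}\,dx$ for the unitary Fourier transform. Given a real function $\eta$ and a bandwidth $h=h_n\to0$, the estimator of [17] is
$$\hat f_n(x)=\frac1{(2\pi)^d(na_nh)^d}\sum_{\mathbf k\in G_n}Y_{\mathbf k}K_n\Big(\frac{x-x_{\mathbf k}}h\Big),\qquad K_n=\mathcal F^{-1}\Big(\frac{\mathcal F\eta}{\mathcal F\psi(\cdot/h)}\Big).\tag{2.1}$$
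The kernel $K_n$ is real because $\eta$ and $\psi$ are.

### 2.2. Assumptions

**Assumption A.** The support of $\mathcal F\eta$ lies in $[-1,1]^d$.

**Assumption B.** There is a function $\Psi$ such that $K=\mathcal F^{-1}(\Psi\,\mathcal F\eta)$ is a nonzero element of $L^2$ and the following hold.

- **B1.** For some $\beta$, some $0<\mu_1<\dots<\mu_M$, fixed functions $f_1,\dots,f_{M-1}\in L^2$ and functions $f_{M,n}\in L^1\cap L^2$,
$$h^\beta K_n-K=\sum_{p=1}^{M-1}h^{\mu_p}\mathcal F^{-1}f_p+h^{\mu_M}\mathcal F^{-1}f_{M,n}.$$
- **B2.** $\int(1+|x|)\,|K(x)|^2\,dx<\infty$.
- **B3.** The numbers $q_n=h^{\mu_M}\|f_{M,n}\|_1$ satisfy $q_n(a_nh)^{-d/2}\log n\to0$.

**Remark 1.** These conditions follow from Assumptions A and B of [17]. Our B2 says that $\Psi\mathcal F\eta$ belongs to the Sobolev space of order $1/2$, whereas B2 in [17], with $\alpha=0$, requires an order larger than $d/2$. The other conditions are taken over from [17], and those not listed here are not needed.

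## 3. Asymptotic confidence regions

Define
$$\tilde Y_n(x)=\frac{(2\pi)^dh^\beta(na_nh)^{d/2}}{\sigma\|K\|_2}\big[\hat f_n(x)-\mathbb E\hat f_n(x)\big],\qquad \Lambda=\frac1{\|K\|_2^2}\int|\Psi(\xi)\mathcal F\eta(\xi)|^2\,\xi\xi^T\,d\xi .$$
The matrix $\Lambda$ is the second moment matrix of a probability density and is thus positive definite. Put
$$C_1=\det\Lambda,\qquad C_{n,2}=\sqrt{\frac{C_1}{(2\pi)^{d+1}}}\,\frac1{h^d},\qquad C_{n,3}=\sqrt{2\ln C_{n,2}}+\frac{(d-1)\ln(2\ln C_{n,2})}{2\sqrt{2\ln C_{n,2}}}.$$

**Theorem 1.** *Let Assumptions A and B hold. Suppose that $0<\delta<d$, that $\mathbb E|\varepsilon_{\mathbf k}|^r<\infty$ for some $r>2d/(d-\delta)$, and that $n^\delta a_n^\delta h^d\ge1$ for all large $n$. Then, for every $\kappa\in\mathbb R$,*
$$\lim_{n\to\infty}\mathbb P\Big(\sup_{x\in[0,1]^d}\big(|\tilde Y_n(x)|-C_{n,3}\big)\,C_{n,3}<\kappa\Big)=e^{-2e^{-\kappa}}.$$

Theorem 1 of [17] assumes in addition that $\delta\le1$ and $n^\delta a_n^\delta h^d/\log n\to\infty$, and these conditions force $na_nh^d\to\infty$. In the present version, if the errors have all moments, it suffices that $na_nh^{1+\epsilon}\ge1$ for some $\epsilon>0$.

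**Remark 2.** One misprint has been corrected in the statement. In [17] the matrix defining $C_1$ carries an extra factor $(2\pi)^{2d}$. It corresponds to a factor $(2\pi)^d$ in the second expression given there for $\tilde Y_n$, although that factor cancels when (2.1) is inserted in the definition. As a result, the function used as a correlation function in [17] equals $(2\pi)^{2d}$ at the origin. The correction is necessary: by Theorem 1, the printed constant would lead to the limit $\exp(-2(2\pi)^{-d^2}e^{-\kappa})$.

A uniform perturbation of $\tilde Y_n$ of order $o(1/C_{n,3})$ does not change the limit. Confidence bands are therefore an immediate consequence when the estimator undersmooths. The bias is a deterministic quantity, for which we refer to [17].

**Corollary 1.** *Under the conditions of Theorem 1, assume that $C_{n,3}h^\beta(na_nh)^{d/2}\sup_{[0,1]^d}|\mathbb E\hat f_n-f|\to0$. Then*
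$$\mathbb P\bigg(|\hat f_n(x)-f(x)|\le\frac{(C_{n,3}+\kappa/C_{n,3})\,\sigma\|K\|_2}{(2\pi)^dh^\beta(na_nh)^{d/2}}\ \text{ for all }x\in[0,1]^d\bigg)\to e^{-2e^{-\kappa}}.$$

## 4. Proof of Theorem 1

### 4.1. Notation, preliminaries and remarks

By homogeneity we may take $\sigma=\|K\|_2=1$. Throughout, $n$ is large. Constants $c,C>0$ and those implied by $O(\cdot)$ are nonrandom. They may depend on multi-indices, but not on $n$, on points of $\mathbb R^d$ or on the level $y$. The volume of a set $A$ is $|A|$. Put
$$u=C_{n,3},\qquad \Delta=(na_nh)^{-1},\qquad T=[0,1/h]^d .$$
We have to study the maximum over $T$ of the absolute value of
$$Z_n(t)=\tilde Y_n(ht)=\Delta^{d/2}\sum_{\mathbf k\in G_n}h^\beta K_n(t-\Delta\mathbf k)\,\varepsilon_{\mathbf k}.$$
Squaring the definition of $u$ gives
$$h^d\sim\sqrt{C_1}\,(2\pi)^{-(d+1)/2}\,u^{d-1}e^{-u^2/2}.\tag{4.1}$$
In particular, *every positive power of $h$ tends to zero faster than every power of $1/u$.* The bandwidth condition reads $\Delta\le h^{(d-\delta)/\delta}$. It implies $1/h\le n$, so that $u^2=O(\log n)$.

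**A calculus inequality.** Let $Q\subset\mathbb R^D$ be a cube of side $\ell\le1$, and let $\langle g\rangle_Q$ be the average of $g$ over $Q$. For smooth $g$,
$$\max_Q|g-\langle g\rangle_Q|\le\ell\sum_{0\ne\alpha\in\{0,1\}^D}\langle|\partial^\alpha g|\rangle_Q.\tag{4.2}$$
Indeed, on $[0,\ell]$ we have $g(t)=\langle g\rangle+\int_0^\ell(s/\ell-1_{\{s>t\}})g'(s)\,ds$, and this identity can be applied in each coordinate. Summing (4.2) over the cells of the lattice $\Delta\mathbb Z^d$ gives
$$\Big|\Delta^d\sum_{\mathbf k\in\mathbb Z^d}g(\Delta\mathbf k)-\int g\Big|\le\Delta\sum_{0\ne\alpha\in\{0,1\}^d}\|\partial^\alpha g\|_1.\tag{4.3}$$

**The kernel.** The Fourier transform of $h^\beta K_n-K$ vanishes outside $[-1,1]^d$, so the functions $f_p$ and $f_{M,n}$ in B1 may be restricted to this cube. Hence, for every $\alpha$,
$$h^\beta K_n-K=P_n+S_n,\qquad\|\partial^\alpha P_n\|_2=O(h^{\mu_1}),\qquad\|\partial^\alpha S_n\|_\infty\le q_n.\tag{4.4}$$
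Both terms and their derivatives tend to zero uniformly. Thus $K$ is real, and we may replace $P_n$ and $S_n$ by their real parts.

All derivatives of $K$ are bounded. They also satisfy the bound in B2. To see this, write $K=K*w$ with a Schwartz function $w$, and apply Young's inequality to $K*\partial^\alpha w$, using $1+|x|\le(1+|x-v|)(1+|v|)$.

Fix a smooth function $\chi$ that is supported in $(-1,1)^d$ and equals $1$ near the origin, and put $K^\circ(x)=K(x)\chi(x/u^6)$. The weighted bounds just proved give
$$\|\partial^\alpha(K-K^\circ)\|_2=O(u^{-3}).\tag{4.5}$$

The function
$$\rho(s)=\int K(s+v)K(v)\,dv=\int\cos(s^T\xi)\,|\mathcal FK(\xi)|^2\,d\xi$$
has bounded derivatives of all orders, with $\rho(0)=1$ and $\nabla^2\rho(0)=-\Lambda$. The second formula shows that $|\rho(s)|<1$ for $s\ne0$ and that $\rho$ vanishes at infinity. Consequently,
$$|\rho(s)|\le1-c\min(|s|^2,1).\tag{4.6}$$

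**The errors.** The condition on $r$ is equivalent to $r>2$ and $d/(r-2)<d(d-\delta)/(2\delta)$. Choose $\gamma$ strictly between these two numbers and put $\tau=h^{-\gamma}$. Then
$$h^{-d}\tau^{2-r}\le h^c,\qquad\tau\Delta^{d/2}\le h^c.\tag{4.7}$$
Extend the errors to an i.i.d. family indexed by $\mathbb Z^d$. Let $\zeta_{\mathbf k}$ be $\varepsilon_{\mathbf k}1_{\{|\varepsilon_{\mathbf k}|\le\tau\}}$, standardized to mean $0$ and variance $1$. The discarded part has $L^2$-norm $O(\tau^{1-r/2})$, and this also bounds the change in the mean and in the standard deviation. Therefore
$$|\zeta_{\mathbf k}|\le3\tau,\qquad\mathbb E(\varepsilon_{\mathbf k}-\zeta_{\mathbf k})^2=O(\tau^{2-r}).\tag{4.8}$$

**The truncated field.** We shall work with
$$X(t)=\Delta^{d/2}\sum_{\mathbf k\in\mathbb Z^d}K^\circ(t-\Delta\mathbf k)\,\zeta_{\mathbf k},\qquad t\in\mathbb R^d.$$
Apply (4.3) to a product of two shifted derivatives of $K^\circ$, and use (4.5) and the Cauchy–Schwarz inequality. This yields
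$$\operatorname{Var}\partial^\alpha X(t)=O(1),\qquad\operatorname{Cov}\big(\partial^\alpha X(s),X(t)\big)=\partial^\alpha\rho(s-t)+O(u^{-3}).\tag{4.9}$$

### 4.2. Proof of Theorem 1

The first lemma shows that the truncations are harmless. The second gives the tail of the field at a single point.

**Lemma 1.** $\max_T|Z_n-X|=o_P(1/u)$.

**Lemma 2.** *The quantity*
$$\sqrt{\pi/2}\;u\,e^{u^2/2}\,\mathbb P\big(|X(t)|>u+y/u\big)$$
*is at most $Ce^{-y}$ for all $t\in\mathbb R^d$ and $y\in\mathbb R$. For fixed $y$ it converges to $e^{-y}$, uniformly in $t$.*

Now let $B=B_n$ be any sequence of closed cubes with sides $(1+o(1))u^7$. Let $B^+$ and $B^-$ be obtained by moving all faces of $B$ outwards and inwards by $1$. Define
$$H=u\big(\max_B|X|-u\big),\qquad V_\pm(y)=\big|\{t\in B^\pm:|X(t)|>u+y/u\}\big|,\qquad v_n=\frac{(2\pi)^{d/2}}{u^d\sqrt{C_1}}.$$
The next lemma expresses the height of the maximum through these volumes.

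**Lemma 3.** *There are events $E_n$ with $\mathbb P(E_n^c)\le e^{-u^2/2-u}$ and numbers $\theta_n\to0$ such that on $E_n$, for all $y\ge-u$,*
$$(1-\theta_n)V_-(y)\le v_n\frac{(H-y)_+^{d/2}}{\Gamma(d/2+1)}\le(1+\theta_n)V_+(y).$$

The last lemma inverts the resulting fractional integral.

**Lemma 4.** *For finite measures $\nu_n$ on $\mathbb R$ and $a>0$, put*
$$m_n^{(a)}(y)=\int\frac{(x-y)_+^a}{\Gamma(a+1)}\,\nu_n(dx),\qquad m_n^{(0)}(y)=\nu_n((y,\infty)).$$
*Suppose that $m_n^{(d/2)}(y)\to e^{-y}$ for every $y$, and that $m_n^{(d/2)}(y)\le Ce^{-y}$ for $y\ge-u$. Then $m_n^{(0)}(y)\to e^{-y}$ for every $y$.*

**One block.** Put $p_n=2h^d|B|$. By (4.1),
$$p_nv_n\sim|B|\sqrt{2/\pi}\;u^{-1}e^{-u^2/2}.$$
Since $|B^\pm|\sim|B|$, Fubini's theorem and Lemma 2 show that $\mathbb EV_\pm(y)/(p_nv_n)$ converges to $e^{-y}$ and is at most $Ce^{-y}$. The contribution of $E_n^c$ to $\mathbb EV_\pm(y)$ is at most $|B^+|e^{-u^2/2-u}=o(p_nv_n)$.

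Taking expectations over $E_n$ in Lemma 3, we find that the measures
$$\nu_n(\cdot)=\mathbb P(\{H\in\cdot\}\cap E_n)/p_n$$
satisfy the hypotheses of Lemma 4. As $\mathbb P(E_n^c)=o(p_n)$, it follows that for every $y$
$$\mathbb P\big(\max_B|X|>u+y/u\big)=(2e^{-y}+o(1))\,h^d|B|.\tag{4.10}$$
The sequence of cubes was arbitrary, so (4.10) holds uniformly in the position of $B$.

**All blocks.** Fix $y$, and put $z=u+y/u$ and $J=\lfloor1/(hu^7)\rfloor$. Divide $T$ into $J^d$ congruent closed cubes $A_j$. Let $A_j'$ be obtained by moving the faces of $A_j$ inwards by $u^6$. By (4.10), both $\max_{A_j}|X|$ and $\max_{A_j'}|X|$ exceed $z$ with probability $(2e^{-y}+o(1))J^{-d}$, uniformly in $j$. Since $A_j'\subset A_j$,
$$\mathbb P\Big(\max_T|X|>z\ge\max_j\max_{A_j'}|X|\Big)\le\sum_j\Big[\mathbb P\big(\max_{A_j}|X|>z\big)-\mathbb P\big(\max_{A_j'}|X|>z\big)\Big]\to0 .$$
The restriction of $X$ to $A_j'$ involves only those $\zeta_{\mathbf k}$ for which $\Delta\mathbf k$ is interior to $A_j$. These restrictions are therefore independent, and
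$$\mathbb P\big(\max_T|X|\le z\big)=\Big(1-\frac{2e^{-y}+o(1)}{J^d}\Big)^{J^d}+o(1)\to e^{-2e^{-y}}.$$
The limit is continuous in $y$, so Lemma 1 completes the proof of Theorem 1. ∎

## 5. Proof of auxiliary results

### 5.1. Exponential moments and a maximal inequality

Let $L(\lambda)=\log\mathbb Ee^{\lambda\zeta_{\mathbf 0}}$. Uniformly for $|\lambda|\le u^5\Delta^{d/2}$,
$$L''(\lambda)=1+O(u^{-3}),\qquad L'(\lambda)=\lambda\big(1+O(u^{-3})\big),\qquad L(\lambda)=\tfrac12\lambda^2\big(1+O(u^{-3})\big).\tag{5.1}$$
Indeed, by (4.7) and (4.8) the tilted density $e^{\lambda\zeta_{\mathbf 0}-L(\lambda)}$ equals $1+O(u^{-3})$. The number $L''(\lambda)$ is the tilted variance, that is, half the mean squared difference of two independent tilted copies. This gives the first relation. The other two follow by integration from $L(0)=L'(0)=0$.

**Lemma 5.** *Let $F(t)=\sum_{\mathbf k}g_{\mathbf k}(t)\zeta_{\mathbf k}$, $t\in\mathbb R^D$, be a locally finite sum with smooth nonrandom coefficients, and let $b\ge u^{-3}$. Assume that for all $t$, $\mathbf k$ and $\alpha\in\{0,1\}^D$,*
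$$\operatorname{Var}F(t)\le b^2,\qquad\operatorname{Var}\partial^\alpha F(t)\le C^2b^2,\qquad|\partial^\alpha g_{\mathbf k}(t)|\le C\Delta^{d/2}.$$
*Then, uniformly over cubes $A$ of side at least $1$ and over $0<x\le2u$,*
$$\mathbb P\big(\max_A|F|>bx\big)=O\big(|A|\,u^{2D}e^{-x^2/2}\big).$$

*Proof.* Let $W$ be any of the variables $F(t)/b$ or $\partial^\alpha F(t)/(Cb)$. It is a linear form in the $\zeta_{\mathbf k}$ with variance at most $1$ and coefficients $O(u^3\Delta^{d/2})$. By (5.1),
$$\mathbb Ee^{x|W|}\le\mathbb Ee^{xW}+\mathbb Ee^{-xW}\le4e^{x^2/2}.$$
Cover $A$ by $O(|A|u^{2D})$ cubes $Q$ of side $u^{-2}$, and put $\omega=1+(2^D-1)Cu^{-2}$. By (4.2), $\max_Q|F|/(\omega b)$ is at most an average of variables $|W|$ with respect to a nonrandom probability measure. The inequalities of Markov and Jensen give
$$\mathbb P\big(\max_Q|F|>bx\big)\le4e^{x^2/2-x^2/\omega}=O(e^{-x^2/2}),$$
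because $x^2(1-1/\omega)=O(1)$. Now sum over $Q$. ∎

### 5.2. Proof of Lemma 1

Since $1/h+u^6\le1/(a_nh)=n\Delta$, only indices in $G_n$ contribute to $X$ on $T$. Thus $Z_n-X=R_1+R_2$ on $T$, where
$$R_1(t)=\Delta^{d/2}\sum_{\mathbf k\in G_n}(h^\beta K_n-K^\circ)(t-\Delta\mathbf k)\,\zeta_{\mathbf k},$$
$$R_2(t)=\Delta^{d/2}\sum_{\mathbf k\in G_n}h^\beta K_n(t-\Delta\mathbf k)\,(\varepsilon_{\mathbf k}-\zeta_{\mathbf k}).$$

Write $h^\beta K_n-K^\circ=(K-K^\circ+P_n)+S_n$. By (4.4) and (4.5), every derivative of the bracket has $L^2$-norm $O(u^{-3})$, and we apply (4.3) to its square. For $S_n$ we use (4.4) and $\Delta^d(2n+1)^d\le3^d(a_nh)^{-d}$. Together these give
$$\Delta^d\sum_{\mathbf k\in G_n}\big|\partial^\alpha(h^\beta K_n-K^\circ)(t-\Delta\mathbf k)\big|^2=O(b_n^2),\qquad b_n=u^{-3}+q_n(a_nh)^{-d/2}.\tag{5.2}$$
Here $b_n=o(u^{-2})$, by B3 and $u^2=O(\log n)$. Lemma 5 with $b=Cb_n$ and $x=2u$, together with (4.1), yields
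$$\mathbb P\big(\max_T|R_1|>2Cub_n\big)=O\big(h^{-d}u^{2d}e^{-2u^2}\big)\to0 .$$
Hence $\max_T|R_1|=o_P(1/u)$.

The summands of $R_2$ are independent and centered. By (5.2), (4.9) and (4.8), we have $\mathbb E|\partial^\alpha R_2(t)|^2=O(\tau^{2-r})$. Cover $T$ by $O(h^{-d})$ unit cubes and apply (4.2) on each. In view of (4.7),
$$\mathbb E\max_TR_2^2=O(h^{-d}\tau^{2-r})=o(u^{-2}).$$
Hence $\max_T|R_2|=o_P(1/u)$ as well. ∎

### 5.3. Proof of Lemma 2

We use the Berry–Esseen inequality (Feller [10], Section XVI.5). It states that if $W_1,\dots,W_N$ are independent and centered with $\sum\mathbb EW_i^2=1$, then the distribution function of $\sum W_i$ differs from the standard normal one by at most an absolute constant times $\sum\mathbb E|W_i|^3$.

Write $X(t)=\sum w_{\mathbf k}\zeta_{\mathbf k}$. Then $w_{\mathbf k}=O(\Delta^{d/2})$, and $\sum w_{\mathbf k}^2=1+O(u^{-3})$ by (4.9). Hence (5.1) gives $\mathbb Ee^{uX(t)}=(1+o(1))e^{u^2/2}$.

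Let $\tilde{\mathbb P}$ be the probability measure with density proportional to $e^{uX(t)}$. Under $\tilde{\mathbb P}$ the summands $w_{\mathbf k}\zeta_{\mathbf k}$ remain independent, and they are bounded by $O(h^c)$. By (5.1), their sum has mean and variance
$$\sum w_{\mathbf k}L'(uw_{\mathbf k})=u+O(u^{-2}),\qquad\sum w_{\mathbf k}^2L''(uw_{\mathbf k})=1+O(u^{-3}).$$
The $\tilde{\mathbb P}$-distribution function of $W=X(t)-u$ is therefore within $O(u^{-2})$ of the standard normal one.

The function $x\mapsto e^{-ux}1_{\{x>y/u\}}$ has total variation $2e^{-y}$. Consequently,
$$\begin{aligned}\mathbb P\big(X(t)>u+y/u\big)&=e^{-u^2}\,\mathbb Ee^{uX(t)}\;\tilde{\mathbb E}\big[e^{-uW}1_{\{W>y/u\}}\big]\\&=(1+o(1))\,e^{-u^2/2}\Big(\frac1{u\sqrt{2\pi}}\int_y^\infty e^{-x-x^2/(2u^2)}\,dx+O(u^{-2}e^{-y})\Big),\end{aligned}$$
uniformly in $t$ and $y$. The integral is at most $e^{-y}$ and converges to $e^{-y}$. The same computation applies to $-X(t)$. The event $\{|X(t)|>u+y/u\}$ is the union of the two events, and they are disjoint once $u+y/u\ge0$. Both assertions follow. ∎

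### 5.4. Proof of Lemma 3

**The event $E_n$.** For $|\alpha|\le2$, let
$$N_\alpha(s,t)=\partial^\alpha X(s)-X(t)\,\partial^\alpha\rho(s-t).$$
By (4.9), this variable has bounded variance, and its covariance with $X(t)$ is $O(u^{-3})$. The fields
$$F(s,t)=X(t)\pm u^{-1/2}N_\alpha(s,t),\qquad(s,t)\in\mathbb R^{2d},$$
thus have variance $1+O(1/u)$, and their derivatives have bounded variances. Apply Lemma 5 to each of them with $A=B^+\times B^+$, $b=1+C/u$ and $x=u+2$. We obtain an event $E_n$ with
$$\mathbb P(E_n^c)=O\big(u^{18d}e^{-u^2/2-2u}\big)\le e^{-u^2/2-u}$$
on which, for a constant $C'$,
$$|X(t)|+u^{-1/2}|N_\alpha(s,t)|\le u+C'\qquad\text{for all }s,t\in B^+,\ |\alpha|\le2.\tag{5.3}$$
The rest of the proof is deterministic and uses only (5.3).

**There is only one peak.** If $\max_B|X|\le u-1$, then $V_-(y)$ and $(H-y)_+$ vanish for $y\ge-u$, and there is nothing to prove. Otherwise, let $t_0$ maximize $|X|$ over $B$. Replacing $X$ by $-X$ if necessary, assume that $X(t_0)>u-1$. Then (5.3) gives $X(t_0)=u+O(1)$ and $N_\alpha(s,t_0)=O(\sqrt u)$. Hence
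$$\partial^\alpha X(s)=u\,\partial^\alpha\rho(s-t_0)+O(\sqrt u)\qquad\text{for all }s\in B^+,\ |\alpha|\le2.\tag{5.4}$$

Let $U\subset B^+$ be the closed ball of radius $u^{-1/5}$ about $t_0$. At points $s\in B^+$ that are not interior to $U$, (4.6) and (5.4) give
$$|X(s)|\le u-cu^{3/5}+O(\sqrt u)<u-1.\tag{5.5}$$
On $U$, (5.4) gives $X>0$ and $\nabla^2X=-u\big(\Lambda+O(u^{-1/5})\big)$. So the maximum of $|X|$ over $B^+$ is attained at an interior point $t_*$ of $U$, and $\nabla X(t_*)=0$. Put $H_*=u(X(t_*)-u)$, and note that $H_*\ge H$.

**The volume of the peak.** Let $q(s)=\frac12u^2(s-t_*)^T\Lambda(s-t_*)$. By Taylor's formula there is a nonrandom $\theta=O(u^{-1/5})$ with
$$(1-\theta)\,q(s)\le u\big(X(t_*)-X(s)\big)\le(1+\theta)\,q(s),\qquad s\in U.$$
For $y\ge-u$ it follows that
$$\{(1+\theta)q<H_*-y\}\subset\{s\in B^+:|X(s)|>u+y/u\}\subset\{(1-\theta)q<H_*-y\}.$$
Here we used that the first two sets lie in $U$. For the middle set this is (5.5). The ellipsoid on the left, if nonempty, is convex and contains $t_*$. It cannot meet $\partial U$, because at such a point we would have $X>u-1$, contrary to (5.5).

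The ellipsoid $\{q<x\}$ has volume $v_nx_+^{d/2}/\Gamma(d/2+1)$. Therefore
$$V_+(y)=(1+O(\theta))\,v_n\frac{(H_*-y)_+^{d/2}}{\Gamma(d/2+1)}.$$
Since $H\le H_*$, this proves the right-hand inequality of the lemma. The left-hand inequality is trivial if $V_-(y)=0$. If $V_-(y)>0$, then $U$ meets $B^-$. As its diameter is less than $1$, we get $U\subset B$ and $H=H_*$. The inequality now follows from $V_-(y)\le V_+(y)$. ∎

### 5.5. Proof of Lemma 4

Fubini's theorem and the beta integral give, for $a\ge0$ and $a'>0$,
$$m_n^{(a+a')}(y)=\int_0^\infty m_n^{(a)}(y+x)\,\frac{x^{a'-1}}{\Gamma(a')}\,dx.\tag{5.6}$$
Take $a=a'=d/2$. By dominated convergence, $m_n^{(d)}(y)\to e^{-y}$ for every $y$.

We now lower the order one step at a time. Suppose that $m_n^{(j+1)}(y)\to e^{-y}$ for every $y$, where $j\ge0$ is an integer. The function $m_n^{(j)}$ is nonincreasing, so (5.6) with $a=j$ and $a'=1$ gives, for $x>0$,
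$$\frac{m_n^{(j+1)}(y)-m_n^{(j+1)}(y+x)}x\le m_n^{(j)}(y)\le\frac{m_n^{(j+1)}(y-x)-m_n^{(j+1)}(y)}x .$$
Letting $n\to\infty$ and then $x\downarrow0$ shows that $m_n^{(j)}(y)\to e^{-y}$. After $d$ steps we reach $j=0$. ∎
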